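\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{The Optimal Space of Approximate Distance Oracles\\ with Sub-2 Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An approximate distance oracle (ADO) has $(2,1-k)$-stretch if it answers a query at distance $d$ with a value between $d$ and $\max\{d,2d+1-k\}$. Kopelowitz, Korin and Roditty constructed such an ADO, with constant query time and $\tilde O(n^{2-k\varepsilon/3})$ space, for unweighted $n$-vertex graphs of maximum degree $O(n^{1/k-\varepsilon})$. Their matching conditional lower bound covers only the endpoint $\varepsilon=0$.

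We remove the degree restriction. Every graph has a constant-time $(2,1-k)$-stretch ADO of size $O(n^{4/3}M_k^{1/3})$, where $M_k$ is the number of vertex pairs joined by a path of at most $k$ edges. For graphs with $m\ge n$ edges and maximum degree $\Delta$ this is $O(n^{4/3}m^{1/3}\Delta^{(k-1)/3})$. In particular, sparse graphs admit sub-2 stretch in subquadratic space up to degree $n^{1-\varepsilon}$, rather than $n^{1/2-\varepsilon}$.

We then show that the exponent of this bound is optimal for every fixed $k$ and all polynomial values of $m$ and $\Delta$. We also determine the optimal exponent for every stretch function between $d$ and $2d$ on graphs of maximum degree $n^\delta$. These lower bounds are unconditional for a class of oracles that contains the pivot-based 1-hop oracles. They hold for all constant-time oracles under a set-intersection hypothesis for random sparse sets. Under the hypothesis used by Kopelowitz, Korin and Roditty we obtain the weaker bound $n^{2-2k\varepsilon/3-o(1)}$.
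\end{abstract}

\section{Introduction}

Computing distances is one of the oldest tasks in graph algorithms. A table of all distances answers any query immediately, but its size is quadratic. A long line of work asks how much accuracy has to be given up for a smaller representation. Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices and $m$ edges, and $d(u,v)$ is the distance between $u$ and $v$. Graphs are unweighted unless stated otherwise.

\paragraph{Approximate distance oracles.}
An \emph{approximate distance oracle} (ADO) with \emph{stretch function} $f$ is a data structure that, given $u,v\in V$, returns a value $\hat d(u,v)$ with $d(u,v)\le \hat d(u,v)\le f(d(u,v))$. When $f(\ell)=\max\{\ell,\alpha\ell+\beta\}$ we speak of $(\alpha,\beta)$-stretch, and of stretch $\alpha$ if $\beta=0$. We are interested in constant query time, and we measure space in machine words.

\paragraph{ADOs with stretch at least 2.}
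Thorup and Zwick~\cite{TZ05} introduced ADOs and obtained stretch $2k-1$ with $O(kn^{1+1/k})$ space. P\v{a}tra\c{s}cu and Roditty~\cite{PR14} obtained $(2,1)$-stretch with $O(n^{5/3})$ space, and stretch 2 with $O(n^{4/3}m^{1/3})$ space even for weighted graphs. P\v{a}tra\c{s}cu, Roditty and Thorup~\cite{PRT12} gave a conditional lower bound of $\tilde\Omega(m^{5/3})$ for stretch 2 in sparse graphs.

\paragraph{ADOs with sub-2 stretch.}
Stretch below 2 conditionally requires quadratic space even in sparse graphs~\cite{PR14,CP10}. Kopelowitz, Korin and Roditty~\cite{KKR24} showed that a degree bound changes this. Their main theorem states that if the maximum degree is at most $cn^{1/k-\varepsilon}$, where $0<\varepsilon\le 1/k$, then there is a $(2,1-k)$-stretch ADO of size $\tilde O(c^kn^{2-k\varepsilon/3})$. They also proved that degree $\Theta(n^{1/k})$ conditionally forces $\tilde\Omega(n^2)$ space. This locates the degree at which subquadratic space becomes possible. It does not say how much space is needed below that degree, or what can be done when a few vertices exceed it.

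\paragraph{Conditional lower bounds and set intersection.}
The conditional bounds above come from the following problem.

\begin{problem}\label{prob:si}
Preprocess sets $S_1,\dots,S_N$ so that, given $i$ and $j$, one can decide in constant time whether $S_i\cap S_j=\emptyset$.
\end{problem}

The lower bounds of~\cite{KKR24} assume that this problem is hard on a small universe.

\begin{hypothesis}[Dense set intersection~\cite{PR14,CP10,GKLP17}]\label{hyp:dense}
For a sufficiently large constant $c$, Problem~\ref{prob:si} on a universe of size $\log^cN$ requires $\tilde\Omega(N^2)$ space.
\end{hypothesis}

When few pairs intersect, one can store those pairs in a hash table. The lower bounds of~\cite{PR14,PRT12} for stretches between 2 and 3 rest on the belief that this is essentially optimal for random sets. We use the following formulation of that assumption.

\begin{hypothesis}[Sparse set intersection]\label{hyp:sparse}
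For every constant $0<\theta<1$ there is a constant $c$ with the following property. Let $q=\lceil N^\theta\rceil$ and $X=\lceil\log^cN\rceil$, and let each $S_i$ contain each element of $[Xq]$ independently with probability $1/q$. A data structure for Problem~\ref{prob:si} that, with probability at least $1/2$ over the sets, is correct on all queries requires $N^{2-\theta-o(1)}$ space.
\end{hypothesis}

We do not know whether Hypothesis~\ref{hyp:dense} implies Hypothesis~\ref{hyp:sparse}.

\subsection{Main results: How much space does it take to beat stretch 2?}

Our upper bound makes no assumption on degrees. Let $M_k$ be the number of ordered pairs $(a,a')$, with $a=a'$ allowed, that are joined by a path of at most $k$ edges. For $H\subseteq V$, let $M_{k,H}$ count only those pairs with $a,a'\notin H$.

\begin{theorem}\label{thm:upper}
Let $G$ be a graph whose edge weights are at least $1$, and let $k\ge1$ be an integer. Then $G$ has a $(2,1-k)$-stretch ADO with constant query time and $O(n^{4/3}M_k^{1/3})$ space. More generally, space $O(n|H|+n^{4/3}M_{k,H}^{1/3})$ suffices for every $H\subseteq V$. The hidden constants are absolute.
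\end{theorem}

\begin{corollary}\label{cor:upper}
Graphs with at most $m$ edges and maximum degree at most $\Delta$, where $m\ge n$ and $\Delta\ge3$, have constant-time $(2,1-k)$-stretch ADOs of size $O(n^{4/3}m^{1/3}(\Delta-1)^{(k-1)/3})$. Every graph has a constant-time $(2,-1)$-stretch ADO of size $O\big(n^{4/3}(n+\sum_v\deg(v)^2)^{1/3}\big)$.
\end{corollary}

For degree at most $cn^{1/k-\varepsilon}$ the space is $O(c^{k/3}n^{2-k\varepsilon/3})$, so we recover the theorem of~\cite{KKR24} without logarithmic factors. The improvement is polynomial whenever the average degree is polynomially smaller than the maximum degree. For example, if $m=O(n)$ and $\Delta=\sqrt n$, then the bound of~\cite{KKR24} for sub-2 stretch is quadratic, and ours is $O(n^{11/6})$. For $m=O(n)$ our bound stays subquadratic up to $\Delta=n^{1-\Omega(1)}$. The case $k=1$ is the stretch-2 bound of~\cite{PR14}.

We next show that the exponent cannot be improved further. For the following class of oracles this needs no hypothesis.

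\begin{definition}\label{def:lookup}
A \emph{lookup ADO} stores a $w$-bit label for every vertex and an array of $K$ cells of $w$ bits. On a query $(u,v)$ it computes $t$ addresses from $u$, $v$ and their labels. From each probed cell, together with $u$, $v$ and their labels, it computes a candidate in $\mathbb R\cup\{\infty\}$. It returns the $\tau$-th smallest candidate. The rules that compute addresses and candidates are arbitrary. They and the parameters $K,t,w,\tau$ may depend on $n$ but not on the graph. We require $t,w=n^{o(1)}$, and we call $K$ the space.
\end{definition}

The oracle of Theorem~\ref{thm:upper} is a lookup ADO with $\tau=1$. So are the pivot-based 1-hop ADOs with polylogarithmically many pivots, which Kadria and Roditty~\cite{KR26} observed to include the best known oracles with $\tilde O(1)$ query time. A lookup ADO need not store distances, and its answers need not be lengths of walks.

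Let $\cG(\mu,\delta)$ be the class of unweighted graphs with $n$ vertices, at most $n^{1+\mu}$ edges and maximum degree at most $n^\delta$.

\begin{theorem}\label{thm:lower}
Fix an integer $k\ge1$ and reals $0\le\mu\le\delta\le1$ with $\delta>0$, and let $\kappa=\min\{1,\mu+(k-1)\delta\}$. The class $\cG(\mu,\delta)$ has a constant-time $(2,1-k)$-stretch ADO of size $O(n^{(5+\kappa)/3})$. Conversely, suppose that it has a $(2,1-k)$-stretch ADO of size $O(n^\sigma)$.
\begin{enumerate}
\item[(a)] If the ADO is a lookup ADO, then $\sigma\ge(5+\kappa)/3$.
\item[(b)] If its query time is constant and Hypothesis~\ref{hyp:sparse} holds, then $\sigma\ge(5+\kappa)/3$.
\item[(c)] If its query time is constant and Hypothesis~\ref{hyp:dense} holds, then $\sigma\ge(4+2\kappa)/3$.
\end{enumerate}
\end{theorem}

For $\mu=\delta=1/k-\varepsilon$, parts (a) and (b) show that the exponent $2-k\varepsilon/3$ is optimal for every $0\le\varepsilon<1/k$, and part (c) gives $2-2k\varepsilon/3$.

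Finally, nothing is special about stretch functions of the form $2\ell+1-k$. Our two constructions determine the exponent for all stretch functions up to $2\ell$.

\begin{theorem}\label{thm:all}
Fix $0<\delta\le1$ and a function $f$ with $\ell\le f(\ell)\le2\ell$ for all integers $\ell\ge0$. Let
\[
k_\ell=\ell-2\Big\lfloor\frac{f(\ell)-\ell}{2}\Big\rfloor,
\qquad
\sigma_f=\sup_{\ell\ge1}\ \min\Big\{2,\ 1+\ell\delta,\ \frac{5+k_\ell\delta}{3}\Big\}.
\]
Graphs of maximum degree at most $n^\delta$ have a constant-time ADO with stretch function $f$ and size $O(n^{\sigma_f})$. No smaller exponent is possible for lookup ADOs or, under Hypothesis~\ref{hyp:sparse}, for any constant-time ADO.
\end{theorem}

For instance, the optimal exponent for stretch strictly below 2 is $\min\{2,(5+2\delta)/3\}$.

\subsection{Organization}
Section~\ref{sec:overview} describes the main ideas and Section~\ref{sec:related} discusses further related work. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:lemmas} proves three lemmas. The upper bounds are in Section~\ref{sec:upper}. Section~\ref{sec:cond} builds the hard graphs and gives the reductions from set intersection. Section~\ref{sec:uncond} proves the unconditional bound and completes the proofs of Theorems~\ref{thm:lower} and~\ref{thm:all}. Section~\ref{sec:conclusion} lists what remains open.

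\subsection{Overview of Results and Techniques}\label{sec:overview}

\subsubsection{Upper Bound: Charging the Middle of the Path}
Like the ADO of~\cite{KKR24}, ours follows the scheme of~\cite{PR14} in the simplified form of Agarwal and Godfrey~\cite{AG13a}. One stores the distances from all vertices to about $n/b$ landmarks, and the exact distances of the pairs for which a detour through a nearest landmark may be too long.

The ADO of~\cite{KKR24} covers these pairs by growing a larger ball around each endpoint, so its space is governed by the largest ball of radius $k$. We instead charge each such pair $(u,v)$ to a subpath of at most $k$ edges in the middle of a shortest path. If this subpath runs from $a$ to $a'$, then $u$ is in the cluster of $a$ and $v$ is in the cluster of $a'$. With clusters of size $b$, at most $M_kb^2$ pairs are stored, and balancing against $n^2/b$ gives the bound. The landmarks of Thorup and Zwick~\cite{TZ01} would give this up to logarithmic factors. A weighted variant of their sampling removes those factors.

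\subsubsection{Lower Bounds}
\paragraph{The hard graphs.}
As in~\cite{PRT12,KKR24}, we represent every set by two terminals and every element by a butterfly-like graph that connects the terminals of the sets containing it. Our butterfly branches by a factor $b$ in its first $r$ layers, by about $\Delta^k$ in its $k$ middle layers, and by $b$ in its last $r$ layers. It therefore serves about $b^2\Delta^k$ sets, and intersecting sets are at distance $2r+k$.

At this distance, $(2,1-k)$-stretch allows an error of $2r+1$. A path between disjoint sets has to switch elements at some other terminal, and the allowed error is too small for such a detour to enter the middle layers. Detours thus increase the number of nearby pairs by only a factor of about $b$. As long as $b^3\Delta^k\ll n$, most disjoint pairs stay far apart, and the ADO has to recognize $nb^2\Delta^k\approx n^{5/3}\Delta^{k/3}$ intersecting pairs. The use of sparse sets to make short detours unlikely goes back to~\cite{PR14,PRT12}. What is new is the middle part, which exploits the negative additive term, and a reduction that decides all pairs correctly.

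\paragraph{The unconditional bound.}
The labels are too short to describe random sets, so we may fix them and keep much of the randomness. For this we use the dense-source technique of~\cite{Unr07,GLMWZ16,CDGS18}. We then show that, whatever a cell contains, the queries it accepts include at most $n^{o(1)}$ more intersecting pairs than roughly their fair share. An averaging step, as in the discriminator lemma of~\cite{HMPST93}, shows that there must be nearly as many cells as intersecting pairs.

\subsection{Additional related work}\label{sec:related}
Sommer, Verbin and Yu~\cite{SVY09} proved a cell-probe lower bound of $n^{1+\Omega(1/(\alpha t))}/\log n$ for stretch $\alpha$ and $t$ probes. Kadria and Roditty~\cite{KR26} proved that pivot-based 1-hop ADOs with stretch $\alpha$ need $\tilde\Omega(m^{1+2/(\alpha+1)})$ space, assuming a girth conjecture for constant-degree graphs. For stretch 2 this is the exponent $5/3$, which corresponds to $\kappa=0$ in Theorem~\ref{thm:lower}. Their bound does not address the dependence on the degree or on an additive term. Lower bounds for distance labels with small stretch appear in~\cite{KKR26}.

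With polynomial query time, sparse graphs admit sub-2 stretch in subquadratic space~\cite{AG13b,Aga14}. Alman and Vassilevska Williams~\cite{AV26} recently gave a set-intersection data structure of subquadratic size, as part of their refutation of the 3SUM and APSP hypotheses. Its query time is polynomial in the size of the universe, so it does not contradict Hypothesis~\ref{hyp:dense} or Hypothesis~\ref{hyp:sparse}.

\section{Preliminaries}\label{sec:prelim}
We write $[s]=\{1,\dots,s\}$, and logarithms are in base 2. A word holds a vertex name or a distance. Vertices in different components are at distance $\infty$.

For $A\subseteq V$, let $h_A(v)=\min_{a\in A}d(v,a)$. When this is finite, let $p_A(v)$ be a vertex of $A$ that attains it. The \emph{cluster}~\cite{TZ01} of a vertex $a$ is
\[
C_A(a)=\{v\in V: d(v,a)<h_A(v)\}.
\]
Adding vertices to $A$ can only shrink clusters, and $C_A(a)=\emptyset$ for $a\in A$. We drop the subscript when $A$ is clear.

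A static dictionary can be stored in linear space with constant query time~\cite{FKS84}. With cuckoo hashing~\cite{PR04} it can also be stored in linear space so that each key has two possible cells, given by hash functions that are described in $O(\log^2n)$ bits.

A graph is \emph{layered} if its vertices are split into numbered layers and every edge joins consecutive layers. We call the vertices of the first layer \emph{inputs} and those of the last layer \emph{outputs}.

A family of $N$ sets is \emph{$(\theta,\lambda)$-spread}, where $\lambda\ge1$, if
\begin{enumerate}
\item the universe has at most $\lambda N^\theta$ elements and every set has at most $\lambda$ elements;
\item every element belongs to at most $\lambda N^{1-\theta}$ sets;
\item every two distinct elements belong together to at most $\lambda(1+N^{1-2\theta})$ sets.
\end{enumerate}

\section{Useful Lemmas}\label{sec:lemmas}

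The first lemma finds landmarks whose clusters are small in a weighted second-moment sense.

\begin{lemma}\label{lem:landmarks}
Let $\omega:V\to\mathbb Z_{\ge0}$ have total weight $W\le n^2$, and let $b\ge1$. There is a set $A\subseteq V$ with $|A|=O(n/b+\log n)$ and $\sum_a\omega(a)|C_A(a)|^2=O(Wb^2)$.
\end{lemma}

\begin{proof}
Start with $A_0=\emptyset$ and $Z_0=V$. In round $i\ge1$, stop if $\omega(Z_{i-1})=0$. Otherwise draw $s_i=\lceil n/(bi^2)\rceil$ independent samples from $Z_{i-1}$, with probabilities proportional to $\omega$, and add them to $A_{i-1}$ to obtain $A_i$.

Fix a vertex $v$. Lay out the vertices of $Z_{i-1}$, in order of distance from $v$, as consecutive intervals of lengths $\omega(a)$. Each sample corresponds to a uniform point of $[0,\omega(Z_{i-1})]$. If $v\in C_{A_i}(a)$, then the interval of $a$ lies to the left of all $s_i$ points. The leftmost point has expectation $\omega(Z_{i-1})/(s_i+1)$. Summing over $v$ gives
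\[
\mathbb E\sum_{a\in Z_{i-1}}\omega(a)|C_{A_i}(a)|\le \frac{n\,\omega(Z_{i-1})}{s_i}\le bi^2\,\omega(Z_{i-1}).
\]
Repeat the sampling until the sum is at most $2bi^2\omega(Z_{i-1})$, and put
\[
Z_i=\{a\in Z_{i-1}:|C_{A_i}(a)|>4bi^2\}.
\]
Then $\omega(Z_i)\le\omega(Z_{i-1})/2$. The weights are integers, so there are $O(\log n)$ rounds, and the final set $A$ has size at most $\sum_is_i=O(n/b+\log n)$.

Every vertex of positive weight lies in some $Z_{i-1}\setminus Z_i$, and its final cluster then has at most $4bi^2$ vertices. Hence
\[
\sum_a\omega(a)|C_A(a)|^2\le\sum_{i\ge1}2^{1-i}W(4bi^2)^2=O(Wb^2).\qedhere
\]
\end{proof}

The second lemma supplies the middle layers of the hard graphs. It controls the number of edges and the maximum degree separately.

\begin{lemma}\label{lem:connector}
Let $k\ge1$ and $1\le y\le z$ be integers, and let $s=yz^{k-1}$. There is a layered graph, called a \emph{connector}, with layers $0,\dots,k$, with $s$ inputs and $s$ outputs, in which every input is joined to every output by a path of $k$ edges. It has at most $s$ vertices per layer, $kys$ edges, and maximum degree at most $2z$.
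\end{lemma}

\begin{proof}
For $k=1$ take $K_{y,y}$. For $k\ge2$, layers $0$ and $k$ are copies of $[y]\times[z]\times[z]^{k-2}$, and the other layers are copies of $[y]\times[y]\times[z]^{k-2}$. For all $i,j,x,\mathbf u$, join $(i,x,\mathbf u)$ in layer $0$ to $(i,j,\mathbf u)$ in layer $1$, and join $(i,j,\mathbf u)$ in layer $k-1$ to $(j,x,\mathbf u)$ in layer $k$. For $1\le g\le k-2$, join vertices of layers $g$ and $g+1$ that agree except possibly in the $g$-th digit of $\mathbf u$.

To go from the input $(i,x,\mathbf u)$ to the output $(j,x',\mathbf u')$, move to $(i,j,\mathbf u)$, change $\mathbf u$ into $\mathbf u'$ one digit at a time, and move to the output. There are $y^2z^{k-1}=ys$ edges between consecutive layers. The bounds on layer sizes and degrees follow from $y\le z$.
\end{proof}

The third lemma says that random families are spread.

\begin{lemma}\label{lem:spread}
Fix $0<\theta<1$, and let $q=\lceil N^\theta\rceil$, $X=N^{o(1)}$ and $\lambda=6X+10\log N$. Draw $N$ subsets of $[X]\times[q]$ independently, in one of two ways: include each element independently with probability $1/q$, or include one uniformly random element of each $\{x\}\times[q]$. In both cases the family is $(\theta,\lambda)$-spread with probability $1-o(1)$.
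\end{lemma}

\begin{proof}
The universe has $Xq\le\lambda N^\theta$ elements. The size of a set, the number of sets containing a given element, and the number containing two given elements are sums of independent indicators. Their means are at most $X$, $N^{1-\theta}$ and $N^{1-2\theta}$, respectively. Such a sum $Z$ satisfies $\Pr[Z\ge T]\le2^{-T}$ whenever $T\ge6\,\mathbb EZ$. Each of the $O(N^2)$ conditions therefore fails with probability at most $N^{-10}$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

\subsection{The Construction Algorithm}
Fix $k$ and $H$. If $H=V$ we store all distances, so assume $H\ne V$. Let $\cP$ be the set of ordered pairs counted by $M_{k,H}$, and write $M=|\cP|\ge1$. Let $\omega(a)$ be the number of pairs of $\cP$ whose first entry is $a$. Apply Lemma~\ref{lem:landmarks} with $b=(n^2/M)^{1/3}$, and let $A$ be the union of the resulting set with $H$.

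The ADO stores $h(v)$ and $p(v)$ for every vertex $v$, and all distances in $V\times A$. It also stores a dictionary with the exact distance of every pair in
\[
\mathcal D=\bigcup_{(a,a')\in\cP}C(a)\times C(a').
\]
On a query $(u,v)$ it returns the stored distance if $(u,v)\in\mathcal D$. Otherwise it returns
\[
\min\{h(u)+d(p(u),v),\ h(v)+d(p(v),u)\},
\]
where a term with an undefined pivot is $\infty$. The query takes constant time.

This ADO fits Definition~\ref{def:lookup}. The label of $v$ holds $h(v)$, the index of $p(v)$ in $A$, the layout of the array, and the cuckoo hash functions. Two probes go to the dictionary, and each yields $\infty$ unless it finds the key $(u,v)$. Two more go to the table $V\times A$. The answer is the smallest candidate.

\begin{claim}\label{clm:space}
The ADO uses $O(n|H|+n^{4/3}M^{1/3})$ space.
\end{claim}

\begin{proof}
The table $V\times A$ has $O(n|H|+n^2/b+n\log n)$ entries. Since $\cP$ is symmetric,
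\[
|\mathcal D|\le\sum_{(a,a')\in\cP}\frac{|C(a)|^2+|C(a')|^2}{2}=\sum_a\omega(a)|C(a)|^2=O(Mb^2).
\]
Both $n^2/b$ and $Mb^2$ equal $n^{4/3}M^{1/3}$.
\end{proof}

\begin{claim}\label{clm:stretch}
The ADO never underestimates. If its answer for $(u,v)$ is not exact, then
\[
\hat d(u,v)\le d(u,v)+2\min\{h(u),h(v)\}
\quad\text{and}\quad
h(u)+h(v)\le d(u,v)+1-k.
\]
\end{claim}

\begin{proof}
Every finite answer is the length of a walk from $u$ to $v$. Suppose that the answer is not exact. Then $u$ and $v$ are in the same component, $u,v\notin A$, and $(u,v)\notin\mathcal D$. The first inequality follows from the triangle inequality.

Let $u=x_0,\dots,x_L=v$ be a shortest path. Let $i$ be the largest index with $d(u,x_i)<h(u)$, and let $j$ be the smallest index with $d(x_j,v)<h(v)$. These exist because $h(u),h(v)>0$. We have $u\in C(x_i)$ and $v\in C(x_j)$. In particular $x_i,x_j\notin A$, so $x_i,x_j\notin H$.

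If $j\le i$, then also $v\in C(x_i)$, and $(x_i,x_i)\in\cP$ gives $(u,v)\in\mathcal D$. If $i<j\le i+k$, then $(x_i,x_j)\in\cP$ gives $(u,v)\in\mathcal D$. Hence $j\ge i+k+1$, and the path has at least $k-1$ edges between $x_{i+1}$ and $x_{j-1}$. By the choice of $i$ and $j$,
\[
d(u,v)=d(u,x_{i+1})+d(x_{i+1},x_{j-1})+d(x_{j-1},v)\ge h(u)+(k-1)+h(v).\qedhere
\]
\end{proof}

\subsection{Proofs of the Upper Bound Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Claim~\ref{clm:space} bounds the space. By Claim~\ref{clm:stretch}, every answer is exact or at most $2d(u,v)+1-k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper} and of the upper bound in Theorem~\ref{thm:lower}]
There are at most $2m(\Delta-1)^{i-1}$ directed simple paths with $i\ge1$ edges. Hence $M_k\le n+4m(\Delta-1)^{k-1}$ for $\Delta\ge3$. Counting paths of two edges by their middle vertex gives $M_2\le n+\sum_v\deg(v)^2$. Since also $M_k\le n^2$, graphs in $\cG(\mu,\delta)$ have $M_k=O(n^{1+\kappa})$. Apply Theorem~\ref{thm:upper}.
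\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
If $\sigma_f=2$, store all distances. Otherwise let $k$ be the largest integer with $(5+k\delta)/3\le\sigma_f$. Large odd $\ell$ have $k_\ell\ge1$ and $1+\ell\delta>2$, so $k\ge1$. Store the ADO of Theorem~\ref{thm:upper} for this $k$. In addition, store a dictionary of all pairs whose distance $\ell$ satisfies $1+\ell\delta\le\sigma_f$. Both parts have size $O(n^{\sigma_f})$, and we return the smaller answer.

Consider a pair at a finite distance $\ell$ that is not in this dictionary. The definition of $\sigma_f$ forces $(5+k_\ell\delta)/3\le\sigma_f$, so $k_\ell\le k$. If the answer is not exact, Claim~\ref{clm:stretch} bounds the error by an even integer that is at most $\ell+1-k\le\ell-k_\ell+1$. Since $\ell-k_\ell$ is even, the error is at most $\ell-k_\ell\le f(\ell)-\ell$.
\end{proof}

\section{Conditional Lower Bounds}\label{sec:cond}

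Our lower bounds use the accuracy of the oracle at a single distance. Call an ADO \emph{$(\ell,r)$-accurate} if it never underestimates and, for pairs at distance exactly $\ell$, returns a value smaller than $\ell+2r+2$. All of them follow from the next lemma.

\begin{lemma}\label{lem:main}
Fix integers $k\ge1$ and $r\ge0$, and reals $\delta,\gamma>0$, $0\le\mu\le\delta$ and $0\le\alpha\le\min\{\delta,\mu+\gamma/2\}$. Put
\[
\ell=2r+k,\qquad\theta=1-2r\alpha-\mu-(k-1)\delta,
\]
and assume that $r\alpha<\theta<1-r\alpha$. Suppose that $\cG(\mu,\delta)$ has an $(\ell,r)$-accurate ADO of size $O(n^\sigma)$.
\begin{enumerate}
\item[(a)] If the ADO is a lookup ADO, then $(1+\gamma)\sigma\ge2-\theta$.
\item[(b)] If its query time is constant and Hypothesis~\ref{hyp:sparse} holds, then $(1+\gamma)\sigma\ge2-\theta$.
\item[(c)] If its query time is constant, Hypothesis~\ref{hyp:dense} holds and $\theta<1/2$, then $(1+\gamma)\sigma\ge2-2\theta$.
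\end{enumerate}
\end{lemma}

We fix these parameters until Section~\ref{sec:final}. Asymptotic notation refers to $N\to\infty$, and $n=\lceil N^{1+\gamma}\rceil$. We prove parts (b) and (c) in this section and part (a) in Section~\ref{sec:uncond}.

\subsection{The Hard Graphs}

Let $S_1,\dots,S_N$ be a $(\theta,\lambda)$-spread family with $\lambda=N^{o(1)}$. Put
\[
a=\lceil N^\alpha\rceil,\quad y=\lceil\lambda N^\mu\rceil,\quad z=\lceil\lambda N^\delta\rceil,\quad s=yz^{k-1},\quad B=a^{2r}s.
\]
Then $\lambda N^{1-\theta}\le B\le N^{1-\theta+o(1)}$. In particular, every element belongs to at most $B$ sets.

\paragraph{The infrastructure graph.}
The layered graph $\mathcal L$ has layers $0,\dots,\ell$. Each of the layers $0,\dots,r$ and $r+k,\dots,\ell$ is a copy of $[a]^r\times[s]\times[a]^r$. For $1\le g\le r$, join vertices of layers $g-1$ and $g$ that agree except possibly in the $g$-th digit of the first component. Symmetrically, join vertices of layers $\ell-g+1$ and $\ell-g$ that agree except possibly in the $g$-th digit of the last component. For each value of the first and last components, join the $s$ corresponding vertices of layer $r$ to those of layer $r+k$ by a separate copy of the connector of Lemma~\ref{lem:connector}.

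The graph $\mathcal L$ has $B$ inputs and $B$ outputs, $O(B)$ vertices, $O((a+y)B)$ edges, and maximum degree $O(a+z)$. Every input is joined to every output by a path of $\ell$ edges, which corrects the three components in turn.

For $\rho\le r$, a \emph{$\rho$-block} is a class of inputs that agree outside the first $\rho$ digits of the first component. It has $a^\rho$ members, and blocks are nested as $\rho$ grows. A path of $2\rho$ edges between two inputs stays in layers $0,\dots,\rho$, so its ends are in the same $\rho$-block. Blocks of outputs are defined in the same way from the last component, and have the same property.

\paragraph{Constructing $G$.}
Create \emph{terminals} $L_i$ and $R_i$ for each set $S_i$, and a copy $\mathcal L_e$ of $\mathcal L$ for each element $e$. Choose a uniformly random injection from $\{L_i:e\in S_i\}$ to the inputs of $\mathcal L_e$, and another from $\{R_i:e\in S_i\}$ to its outputs. All these injections are independent. Identify each terminal with its images. Different copies thus share only terminals.

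The resulting graph is layered and has $N^{1+o(1)}$ vertices. It has $N^{1+\max\{\alpha,\mu\}+o(1)}$ edges at most, and its maximum degree is at most $O(\lambda(a+z))=N^{\delta+o(1)}$. We add isolated vertices until there are $n$. For large $N$ the resulting graph $G$ belongs to $\cG(\mu,\delta)$.

Call a pair $(i,j)$ \emph{near} if $d(L_i,R_j)<\ell+2r+2$, and \emph{far} otherwise.

\begin{claim}\label{clm:gap}
There is a constant $\eta>0$ such that the following holds for large $N$. If $S_i\cap S_j\ne\emptyset$, then $d(L_i,R_j)=\ell$. If $S_i\cap S_j=\emptyset$, then $(i,j)$ is near with probability at most $N^{-\eta}$.
\end{claim}

\begin{proof}
A common element $e$ gives a path of $\ell$ edges in $\mathcal L_e$, and no path from layer $0$ to layer $\ell$ is shorter.

Now let $S_i\cap S_j=\emptyset$, and consider a simple path of at most $\ell+2r+1$ edges from $L_i$ to $R_j$. Cut it at every terminal. Each piece lies in a single copy of $\mathcal L$. A piece with ends on opposite sides is a \emph{crossing} and has at least $\ell$ edges. The number of crossings is odd. Since $\ell\ge r+1$, we have $3\ell\ge\ell+2r+2$, so there is exactly one. Every other piece has an even number $2\rho\ge2$ of edges, and we call $\rho$ its \emph{depth}. The depths sum to at most $r$. The ends of a piece of depth $\rho$ lie in one $\rho$-block of its copy.

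Merge maximal runs of consecutive pieces that lie in the same copy into \emph{links}. One link contains the crossing. We assign to every other link the largest depth $\rho$ of its pieces. Since blocks are nested, its ends lie in one $\rho$-block. We obtain a \emph{chain}, consisting of distinct terminals $L_i=T_0,T_1,\dots,T_{J+1}=R_j$ and elements $e_0,\dots,e_J$, such that
\begin{itemize}
\item the sets of $T_g$ and $T_{g+1}$ both contain $e_g$, and consecutive elements are different;
\item one link is marked as the crossing link, and the other $J$ links have positive depths with sum at most $r$.
\end{itemize}
Thus $J\le r$. Also $J\ge1$, because $S_i$ and $S_j$ are disjoint.

We take a union bound over all chains with these two properties, which do not depend on the random injections. There are $O(1)$ choices for $J$, the marked link and the depths, and they determine the side of each terminal. There are at most $\lambda^JB^{J-1}$ choices for $e_0,T_1,e_1,\dots,T_{J-1},e_{J-1}$, and at most $\lambda$ choices for $e_J\in S_j$. The set of $T_J$ contains the two distinct elements $e_{J-1}$ and $e_J$, which leaves at most $\lambda(1+N^{1-2\theta})$ choices for it.

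Fix a chain and go through its unmarked links in order. For link $g$, of depth $\rho$, reveal the position of $T_g$ in $\mathcal L_{e_g}$ and then the position of $T_{g+1}$. No position of $T_{g+1}$ was revealed earlier, so this one is uniform among at least $B-2r\ge B/2$ possibilities. It falls in the $\rho$-block of $T_g$ with probability at most $2a^\rho/B$. All $J$ block conditions therefore hold with probability at most $(2/B)^Ja^r$.

Altogether, the probability that $(i,j)$ is near is
\[
O\Big(\lambda^{r+2}\,\frac{a^r(1+N^{1-2\theta})}{B}\Big)\le N^{o(1)}\big(N^{r\alpha+\theta-1}+N^{r\alpha-\theta}\big).
\]
Both exponents are negative, since $r\alpha<\theta<1-r\alpha$.
\end{proof}

\paragraph{Answering a set intersection query.}
Draw $\lceil3/\eta\rceil$ independent copies of $G$. A disjoint pair is near in all of them with probability at most $N^{-3}$. We can therefore fix the copies so that every disjoint pair is far in at least one. Build the ADO on each copy, and report that $S_i$ and $S_j$ intersect exactly when all the estimates for $(L_i,R_j)$ are smaller than $\ell+2r+2$. By $(\ell,r)$-accuracy every answer is correct. This proves the following.

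\begin{claim}\label{clm:reduction}
If the ADO of Lemma~\ref{lem:main} has constant query time, then Problem~\ref{prob:si} can be solved in $O(N^{(1+\gamma)\sigma})$ space on all $(\theta,\lambda)$-spread families with $\lambda=N^{o(1)}$.
\end{claim}

\subsection{Lower Bound from Sparse Set Intersection}

\begin{proof}[Proof of Lemma~\ref{lem:main}(b)]
By Lemma~\ref{lem:spread}, the family in Hypothesis~\ref{hyp:sparse} is $(\theta,N^{o(1)})$-spread with probability $1-o(1)$. Claim~\ref{clm:reduction} and the hypothesis give $(1+\gamma)\sigma\ge2-\theta$.
\end{proof}

\subsection{Lower Bound from Dense Set Intersection}

\begin{proof}[Proof of Lemma~\ref{lem:main}(c)]
We turn a dense instance into a spread one by placing copies of its sets on the lines of an affine plane. Let $S_1,\dots,S_{N_0}\subseteq[X]$ with $X=\log^cN_0$. Choose a prime $p=\Theta(N_0^{\theta/(1-\theta)})$. Since $0<\theta<1/2$, we have $X<p\le N_0$ for large $N_0$. For $i\in[N_0]$ and $\xi\in\mathbb F_p$, define subsets of $[X]\times\mathbb F_p$ by
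\[
U_{i,\xi}=\{(x,\ i+x\xi):x\in S_i\},\qquad W_{i,\xi}=\{(x,\ \xi+xi):x\in S_i\}.
\]
The sets $U_{i,\,j\bmod p}$ and $W_{j,\,i\bmod p}$ both lie on the line $x\mapsto i+xj$. They intersect exactly when $S_i$ and $S_j$ do.

There are $N=2N_0p$ new sets, so $p=\Theta(N^\theta)$ and $N_0=\Theta(N^{1-\theta})$. Assign each set to the line in its definition. Every line receives at most $4N_0/p$ sets. A point lies on $p$ of these lines, so it belongs to at most $4N_0$ sets. Two distinct points lie on at most one line, so they belong together to at most $4N_0/p$ sets. The new family is therefore $(\theta,O(X))$-spread.

Claim~\ref{clm:reduction} now solves the original instance in $O(N^{(1+\gamma)\sigma})$ space. By Hypothesis~\ref{hyp:dense}, this is $\tilde\Omega(N_0^2)=N^{2-2\theta-o(1)}$.
\end{proof}

\section{Unconditional Lower Bounds}\label{sec:uncond}

\subsection{Lower Bound for Lookup Oracles}

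We now prove Lemma~\ref{lem:main}(a). Consider an $(\ell,r)$-accurate lookup ADO with parameters $K,t,w,\tau$. We show that $K\ge N^{2-\theta-o(1)}$, so we may assume that $K\le N^2$. Put
\[
q=\lceil N^\theta\rceil,\qquad\zeta=\frac1{20t},\qquad X=120\,tw=N^{o(1)}.
\]

\paragraph{The instances.}
A \emph{coloring} $\chi:[N]\times[X]\to[q]$ defines the sets $S_i=\{(x,\chi(i,x)):x\in[X]\}$. By Lemma~\ref{lem:spread}, at least half of all colorings give a $(\theta,\lambda)$-spread family with $\lambda=N^{o(1)}$. Such a family has at most $\lambda^2N^{2-\theta}$ intersecting pairs. By Claim~\ref{clm:gap} and averaging, we can fix for each of these colorings a graph $G_\chi$ with at most $N^{2-\eta'}$ near pairs, where $\eta'>0$ is a constant. We give the terminals the same names in all these graphs, and build the ADO on each of them.

\paragraph{Fixing the labels.}
The labels of the terminals take $2Nw$ bits in total. Hence there is a set $\Omega$ of at least $2^{-3Nw}q^{NX}$ of these colorings on which all terminal labels are the same.

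Choose an inclusion-maximal set $F\subseteq[N]\times[X]$ for which some assignment $\phi:F\to[q]$ agrees with at least $((1+\zeta)/q)^{|F|}|\Omega|$ members of $\Omega$. The empty set has this property, so $F$ exists. At most $q^{NX-|F|}$ colorings agree with $\phi$, which gives $(1+\zeta)^{|F|}\le2^{3Nw}$. Since $\log(1+\zeta)\ge\zeta$, we get $|F|\le3Nw/\zeta=NX/2$. We can thus fix $x\in[X]$ such that the set $I=\{i:(i,x)\notin F\}$ has at least $N/2$ members.

From now on, $\chi$ is uniform among the members of $\Omega$ that agree with $\phi$. By the maximality of $F$, for any distinct $i_1,\dots,i_\nu\in I$ and any colors $c_1,\dots,c_\nu$,
\begin{equation}\label{eq:dense}
\Pr[\chi(i_1,x)=c_1,\dots,\chi(i_\nu,x)=c_\nu]\le\Big(\frac{1+\zeta}{q}\Big)^\nu.
\end{equation}
Let $P$ be the set of ordered pairs of distinct members of $I$, and let
\[
Y=\{(i,j)\in P:\chi(i,x)=\chi(j,x)\}.
\]
The sets of each pair in $Y$ intersect. By the Cauchy--Schwarz inequality, we always have $|Y|\ge|I|^2/q-N$.

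\begin{claim}\label{clm:moment}
For every fixed $Q\subseteq P$ and every integer $h\ge1$,
\[
\Pr\Big[|Q\cap Y|>4h^2+(1+\zeta)^3\frac{|Q|}{q}\Big]\le(1+\zeta)^{-h}.
\]
\end{claim}

\begin{proof}
Assume $Q\ne\emptyset$. Call a sequence of $h$ pairs from $Q$ \emph{acyclic} if each pair contains an index that appears in no earlier pair. Viewed as edges, these pairs form a forest with $\nu\le2h$ vertices and $\nu-h$ components. They all lie in $Y$ exactly when each component is monochromatic. By~\eqref{eq:dense}, this has probability at most
\[
q^{\nu-h}\Big(\frac{1+\zeta}{q}\Big)^\nu\le\Big(\frac{(1+\zeta)^2}{q}\Big)^h.
\]
So the expected number of acyclic sequences inside $Y$ is at most $((1+\zeta)^2|Q|/q)^h$.

When such a sequence is built one pair at a time, at most $4h^2$ pairs have both indices already in use. If the event in the claim occurs, there are therefore at least $((1+\zeta)^3|Q|/q)^h$ acyclic sequences inside $Y$. Markov's inequality completes the proof.
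\end{proof}

\paragraph{Counting cells.}
Call a candidate \emph{small} if it is less than $\ell+2r+2$. For $g\in[t]$, $b\in[K]$ and $\beta\in\{0,1\}^w$, let $Q_{g,b,\beta}$ consist of the pairs $(i,j)\in P$ such that the $g$-th probe of the query $(L_i,R_j)$ goes to cell $b$ and would yield a small candidate if that cell contained $\beta$. The labels are fixed, so these $tK2^w$ sets do not depend on $\chi$.

Choose $h=N^{o(1)}$ with $(1+\zeta)^h>tN^22^w$. By Claim~\ref{clm:moment} and a union bound, some coloring $\chi$ satisfies
\begin{equation}\label{eq:cell}
|Q_{g,b,\beta}\cap Y|\le4h^2+(1+\zeta)^3\frac{|Q_{g,b,\beta}|}{q}\qquad\text{for all }g,b,\beta.
\end{equation}
Fix this coloring, and let $\psi(i,j)$ be the number of small candidates of the query $(L_i,R_j)$ in $G_\chi$. Pairs in $Y$ have $\psi\ge\tau$, and far pairs have $\psi\le\tau-1$. Sum~\eqref{eq:cell} over $g$ and $b$, taking $\beta$ to be the actual content of cell $b$. Using $(1+\zeta)^3\le1+1/(5t)$, we get
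\begin{align*}
\tau\Big(\frac{|I|^2}{q}-N\Big)\le\sum_{(i,j)\in Y}\psi(i,j)
&\le4h^2tK+\frac{1+1/(5t)}{q}\sum_{(i,j)\in P}\psi(i,j)\\
&\le4h^2tK+\frac{1+1/(5t)}{q}\Big((\tau-1)|I|^2+tN^{2-\eta'}\Big).
\end{align*}
Since $\tau\le t$, we have $(1+1/(5t))(\tau-1)\le\tau-4/5$. The terms $\tau N$ and $tN^{2-\eta'}/q$ are both $o(|I|^2/q)$. Hence
\[
4h^2tK\ge\Big(\frac45-o(1)\Big)\frac{|I|^2}{q},
\]
and so $K\ge N^{2-\theta-o(1)}$. This proves Lemma~\ref{lem:main}(a).\qed

\subsection{Proofs of the Lower Bound Theorems}\label{sec:final}

It remains to choose the parameters in Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)--(c)]
We may assume $\kappa<1$. Indeed, scaling $\mu$ and $\delta$ down by a common factor shrinks the class, so the case $\kappa=1$ follows by taking a limit.

Let $0<\gamma<\min\{(1-\kappa)/3,\,1/12\}$. Choose $r$ and $\alpha$ with
\[
r\alpha=\frac{1-\kappa}{3}-\gamma,
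\]
where $r$ is so large that $\alpha\le\min\{\delta,\gamma/2\}$. Then $\theta=(1-\kappa)/3+2\gamma$. We have $r\alpha<\theta<1/2$ and $1-\theta=2r\alpha+\kappa>r\alpha$.

At distance $\ell=2r+k$, a $(2,1-k)$-stretch ADO returns at most $2\ell+1-k=\ell+2r+1$, so it is $(\ell,r)$-accurate. Apply Lemma~\ref{lem:main} and let $\gamma\to0$. Then $2-\theta$ tends to $(5+\kappa)/3$, and $2-2\theta$ tends to $(4+2\kappa)/3$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:all}]
The terms of the supremum with $k_\ell=0$ are at most $5/3$, which is less than the terms of large odd $\ell$. So it suffices to treat a fixed $\ell$ with $k=k_\ell\ge1$. Let $r=(\ell-k)/2$. Since $f(\ell)<\ell+2r+2$, an ADO with stretch function $f$ is $(\ell,r)$-accurate. We may assume $k\delta<1$, because the case $k\delta\ge1$ follows by lowering $\delta$ and letting it approach $1/k$ from below.

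Take $\mu=\delta$. If $r=0$, take $\alpha=0$. Then $2-\theta=1+\ell\delta$. If $r\ge1$, take any
\[
0\le\alpha<\min\Big\{\delta,\frac{1-k\delta}{3r}\Big\}.
\]
Then $2-\theta=1+k\delta+2r\alpha$, which tends to $\min\{1+\ell\delta,(5+k\delta)/3\}$ as $\alpha$ approaches its upper limit. In both cases $r\alpha<\theta<1-r\alpha$. Apply Lemma~\ref{lem:main}(a) and (b), and let $\gamma\to0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We showed that $O(n^{4/3}M_k^{1/3})$ space suffices for $(2,1-k)$-stretch in every graph. We also determined the optimal space exponent for this stretch in terms of the number of edges and the maximum degree, and for every stretch function up to $2\ell$ in terms of the maximum degree.

For unrestricted constant-time oracles the matching lower bounds depend on Hypothesis~\ref{hyp:sparse}. Under Hypothesis~\ref{hyp:dense} alone we prove the exponent $2-2k\varepsilon/3$, which falls short of $2-k\varepsilon/3$. By Claim~\ref{clm:reduction}, this gap would close if Hypothesis~\ref{hyp:dense} implied an $N^{2-\theta-o(1)}$ lower bound for worst-case spread families. Our lower bounds also treat only constant $k$ and polynomial degree bounds, whereas Theorem~\ref{thm:upper} holds for all $k$ and all graphs.

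\end{document}
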